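\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem*{cor*}{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Topological Automorphic Forms via Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Von Bodecker and Thyssen used Picard curves to construct height three TAF homology theories at the primes $7$ and $13$. We give a short elementary proof of their theorem, valid at every prime $p\equiv1\bmod 3$. A single residue formula yields the integrality of their genus, and a count of the zeros of a polynomial in one variable yields Landweber exactness. No abelian varieties are used, and no Hazewinkel generator has to be computed.
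\end{abstract}

\section{Introduction}

Formal group laws carry information from algebraic geometry into stable homotopy theory. By Quillen's theorem \cite{Quillen} a one-dimensional law is the same thing as a complex genus, and Landweber's criterion \cite{Landweber} gives a condition under which a genus defines a homology theory. Elliptic curves lead in this way to theories of height at most two \cite{LRS}.

To reach greater heights, Behrens and Lawson \cite{BL} work with abelian varieties whose formal group has a one-dimensional summand. The resulting theories of topological automorphic forms are difficult to make explicit, and the early examples, such as those of \cite{HL} and \cite{vBT16}, have height two. The first explicit example of height three is due to von Bodecker and Thyssen \cite{vBT}. It comes from the Picard curves
\[
C\colon\ y^3=x^4+G_2x^2+G_3x+G_4 .
\]

Let $\Gamma=U(2,1;\ZZ[\zeta_3])$. By work of Shiga and Holzapfel \cite{Shiga,Holzapfel}, the ring of complex automorphic forms for $\Gamma$ is $\CC[G_2,G_4,G_3^2]$, where $G_i$ has topological degree $6i$. As in \cite{vBT}, we use the $p$-local structure given by the coefficients of the curve,
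\[
M_*^{\Zp}(\Gamma)=\Zp[G_2,G_4,G_3^2].
\]
This ring contains the discriminant $\Delta_C$ of the quartic. The Picard genus $\varphi^P\colon MU_*\otimes\QQ\to\QQ[G_2,G_3,G_4]$ is defined by
\[
\log_{\varphi^P}'(u)=(1+G_2u^6+G_3u^9+G_4u^{12})^{-1/3}.
\]
Our aim is a simple proof of the main theorem of \cite{vBT} (Theorem~2 there), whose second part is proved in that paper for $p=7,13$.

\begin{introthm}\label{main}
Let $p\equiv1\bmod3$ be any prime.
\begin{itemize}
\item[i)] We have $\varphi^P(BP_*)\subset M_*^{\Zp}(\Gamma)\subset\Zp[G_2,G_3,G_4]$.
\item[ii)] The $BP_*$-algebra $M_*^{\Zp}(\Gamma)[\Delta_C^{-1}]$ is Landweber exact of height three. Hence
\[
TAF^{\Gamma}_{(p),*}(\cdot)=BP_*(\cdot)\otimes_{\varphi^P}M_*^{\Zp}(\Gamma)[\Delta_C^{-1}]
\]
is a homology theory.
\end{itemize}
\end{introthm}

The proof of i) in \cite{vBT} splits the formal group of the Jacobian after $p$-completion, identifies one summand with a formal neighborhood on the curve, and descends by a fracture square. Part ii) is then checked by calculating $v_1,v_2,v_3$ at each of the two primes. For $p=13$ this involves the coefficient of $u^{2196}$ in the series above. In the analogous height two case, the authors point out that the deformation theory of \cite{BL}, together with the non-emptiness of the height loci, gives regularity on the smooth locus at all split primes. So the extension to all $p$ is to be expected. They also report that Lawson independently obtained a $p$-complete version of their theorem; we have not seen his argument.

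\bigskip

Our proof has two steps. First we express the residues of the forms $z^{p^n}dx/y$ at infinity through the coefficients of the logarithm. For one choice of $z$ this formula is Hazewinkel's recursion, which proves i). For other choices it shows that the antiderivative of $f^{(p^n-1)/3}$, where $f$ is the quartic, is integral whenever $p$ divides $v_1,\dots,v_n$. In the second step we count zeros of combinations of powers of these antiderivatives. The result is that \emph{the height is smaller than the number of distinct roots of $f$}, unless all four roots coincide. Part ii) follows from this because any two projective plane curves meet.

Since the bound includes singular curves, it also gives the other two theorems of \cite{vBT} at all split primes. Let $\kappa,\lambda$ have degrees $6,12$, put $\Delta_6=(\lambda-\kappa^2)/108$, and define $\varphi^L$ by $\log'_{\varphi^L}(t)=(1-2\kappa t^3+\lambda t^6)^{-1/2}$. Let $r\colon\Zp[G_2,G_3,G_4]\to\Zp[\kappa,\lambda]$ be the homomorphism that specializes the quartic to
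\begin{equation}\label{degenerate}
\bigl(x-\tfrac\kappa4\bigr)^2\Bigl(\bigl(x+\tfrac\kappa4\bigr)^2-\tfrac\lambda4\Bigr).
\end{equation}
This is the explicit form, found in \cite{vBT}, of the restriction of automorphic forms to $U(1,1;\ZZ[\zeta_3])$.

\begin{introthm}\label{second}
Let $p\equiv1\bmod3$ be any prime.
\begin{itemize}
\item[i)] The group laws of $r\circ\varphi^P$ and $\varphi^L$ are defined and strictly isomorphic over $\Zp[\kappa,\lambda]$, and $\varphi^L(BP_*)\subset\Zp[\kappa^2,\lambda]$.
\item[ii)] The genus $\varphi^L$ makes $\Zp[\kappa^2,\lambda][\Delta_6^{-1}]$ Landweber exact of height two.
\item[iii)] The map $r$ extends to a map $\Zp[G_2,G_3^{\pm1},G_4]\to\Zp[\kappa^{\pm1},\lambda^{\pm1}]$ of Landweber exact algebras, of heights three and two respectively.
\end{itemize}
\end{introthm}

The version with level structure is treated in the appendix.

\bigskip

Several ideas below have earlier sources. The genus and the local parameter are those of \cite{vBT}. Residues of ghost components go back to Witt \cite{Witt}. Our residue formula is a hands-on form of the description of Cartier modules by Witt vector cohomology \cite{AM}, the setting in which Stienstra \cite{Stienstra} computed logarithms from \v Cech cocycles. The closest elementary work is Vlasenko's \cite{V1,V2}. She proves integrality for laws of Stienstra's type through congruences and the functional equation lemma, and relates the height to the denominators of the logarithm. Summands of formal Jacobians of cyclic covers were used in topology by Gorbounov and Mahowald \cite{GM}. Finally, our count of zeros is in the spirit of Stepanov's method \cite{Stepanov}, although we do not know of an earlier use of it to bound heights. Apart from basic commutative algebra, the proofs use only the textbook facts stated in Section~\ref{standard}.

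\section{Formal groups of quartics}

Throughout, $p$ is a prime with $p\equiv1\bmod3$, and hence $p\equiv1\bmod 6$.

\subsection{Standard facts}\label{standard}

\subsubsection*{Hazewinkel Generators and Landweber's Criterion}

Let $R$ be a torsion-free $\Zp$-algebra. Given a genus with values in $R\otimes\QQ$, let $\ell_n$ be the coefficient of $u^{p^n}$ in its logarithm, so that $\ell_0=1$. The Hazewinkel generators generate $BP_*$ over $\Zp$, and their images $v_1,v_2,\dots$ are determined by
\begin{equation}\label{haz}
p\,\ell_{n+1}=\sum_{i=0}^{n}\ell_{n-i}\,v_{i+1}^{p^{n-i}}\qquad(n\ge0).
\end{equation}
The associated $p$-typical law has logarithm $L(T)=\sum_n\ell_nT^{p^n}$. If the group law of the genus is defined over $R$, then all $v_n$ lie in $R$, and the ideals $(p,v_1,\dots,v_n)$ depend only on its strict isomorphism class. For all this see \cite[Appendix A2]{Ravenel}.

Put $v_0=p$. A graded $BP_*$-algebra $A$ is \emph{Landweber exact} if $v_n$ acts injectively on $A/(v_0,\dots,v_{n-1})$ for every $n\geq0$. In that case $BP_*(\cdot)\otimes_{BP_*}A$ is a homology theory \cite{Landweber}. The algebra has \emph{height} $h$ if $A/(v_0,\dots,v_{h-1})\ne0$ and $A/(v_0,\dots,v_h)=0$.

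\subsubsection*{Addition of Witt Vectors}

For a sequence $a=(a_0,a_1,\dots)$ put $w_n(a)=\sum_{i=0}^np^ia_i^{p^{n-i}}$. We use the existence of Witt addition \cite[II, \S6]{Serre}, for three summands. It says that there are polynomials $S_n$ with \emph{integer} coefficients, in the variables $a_i,b_i,c_i$ with $i<n$, such that
\begin{equation}\label{witt}
s_n=a_n+b_n+c_n+S_n\quad\text{satisfies}\quad w_n(s)=w_n(a)+w_n(b)+w_n(c)
\end{equation}
for all $n$. These equations determine $S_n$ recursively. They show that $S_n$ is homogeneous of weight $p^n$ if the variables with index $i$ have weight $p^i$. As $p\equiv1\bmod3$, every monomial of $S_n$ therefore has total degree $\equiv1\bmod3$.

\subsection{Residues at infinity}

\subsubsection*{The Local Parameter}

Let $R$ be a torsion-free $\Zp$-algebra and let
\[
f=x^4+G_1x^3+G_2x^2+G_3x+G_4\in R[x]
\]
be any monic quartic. In the ring $R(\!(u)\!)$ of Laurent series put
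\[
x=u^{-3},\qquad y=u^{-4}(1+G_1u^3+G_2u^6+G_3u^9+G_4u^{12})^{1/3},
\]
so that $y^3=f(x)$. We consider the genus with logarithm $\log_f(u)=\int_0^u\omega$, where
\[
\omega=-\frac{dx}{3y}=(1+G_1u^3+G_2u^6+G_3u^9+G_4u^{12})^{-1/3}du .
\]
For $G_1=0$ it is $\varphi^P$. Write $\Res$ for the coefficient of $du/u$. Since $y\omega=u^{-4}du$,
\begin{equation}\label{res}
\Res(g\,y\,\omega)=\text{the coefficient of $x^{-1}$ in $g$}\qquad\text{for }g\in R[x,x^{-1}].
\end{equation}

Let $N=u^{-1}R(\!(u^3)\!)$. A product of $3j+1$ elements of $N$ lies in $N$. The elements $y,xy,x^2y,\dots$ of $N$ have leading terms $u^{-4},u^{-7},u^{-10},\dots$, whence
\begin{equation}\label{split}
N=yR[x]\ \oplus\ u^2R[\![u^3]\!]\ \oplus\ Ru^{-1}.
\end{equation}

\subsubsection*{The Residue Formula}

For $z\in N$ put $\rho_n(z)=p^{-n}\Res(z^{p^n}\omega)\in R\otimes\QQ$. In particular $\rho_n(u^{-1})=\ell_n$.

\begin{lem}\label{key}
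For every $z\in N$ there are $c_0,c_1,\ldots\in R$ such that
\[
\rho_n(z)=\sum_{i=0}^n\ell_{n-i}\,c_i^{p^{n-i}}\qquad\text{for all }n\ge0.
\]
\end{lem}

\begin{proof}
We choose $a_n\in yR[x]$, $b_n\in u^2R[\![u^3]\!]$ and $c_n\in R$ recursively, so that the Witt sum of $(a_n)$, $(b_n)$ and $(c_nu^{-1})$ is $(z,0,0,\dots)$. By \eqref{witt} this requires $a_n+b_n+c_nu^{-1}$ to equal $z$ if $n=0$, and to equal $-S_n$, evaluated at the earlier entries, if $n>0$. The latter lies in $N$, because the monomials of $S_n$ have degree $\equiv1\bmod3$. So the choice is possible by \eqref{split}. Applying $w_n$ gives
\[
z^{p^n}=w_n(a)+w_n(b)+\sum_{i=0}^np^ic_i^{p^{n-i}}u^{-p^{n-i}}.
\]
Multiply by $\omega$ and take residues. We have $w_n(a)\in yR[x]$ because $y^3\in R[x]$, so the first term contributes nothing, by \eqref{res}. The second term has no pole. The $i$th term of the sum contributes $p^n\ell_{n-i}c_i^{p^{n-i}}$.
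\end{proof}

\subsubsection*{Integrality}

\begin{thm}\label{integral}
All $v_n$ lie in $R$. In particular, $\varphi^P(BP_*)\subset\Zp[G_2,G_4,G_3^2]$.
\end{thm}

\begin{proof}
Take $z=u^{-p}$ in Lemma~\ref{key}. Then $\rho_n(z)=p\ell_{n+1}$, so the $c_i$ solve the recursion \eqref{haz}, and $v_{i+1}=c_i\in R$.

Applied to the universal quartic, this shows that $v_n$ is a polynomial in $G_1,\dots,G_4$ over $\Zp$. It is homogeneous of degree $2(p^n-1)$, as $\ell_n$ is, and this degree is divisible by $12$. A monomial in $G_2,G_3,G_4$ has degree divisible by $12$ only if the exponent of $G_3$ is even.
\end{proof}

This proves Theorem~\ref{main}~i). The same formula controls the denominators of the polynomials
\[
Q_n(x)=\int_0^xf(\xi)^{(p^n-1)/3}\,d\xi\ \in(R\otimes\QQ)[x]\qquad(n\ge0).
\]
Note that $Q_n$ has degree $(4p^n-1)/3$, and that its leading coefficient $3/(4p^n-1)$ is a unit of $\Zp$.

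\begin{lem}\label{primitive}
If $v_1,\dots,v_n\in pR$, then $Q_n\in R[x]$.
\end{lem}

\begin{proof}
By \eqref{haz} and induction, $\ell_0,\dots,\ell_n\in R$. So Lemma~\ref{key} gives $\rho_s(N)\subset R$ for $s\le n$. Let $1\le j\le\deg Q_n$ and write $j=kp^s$ with $p\nmid k$. Then $s\le n$, since $\deg Q_n<p^{n+1}$. By \eqref{res}, the coefficient of $x^j$ in $Q_n$ is
\[
\frac1j\Res\bigl(x^{-j}y^{p^n}\omega\bigr)=\frac1k\,\rho_s\bigl(x^{-k}y^{p^{n-s}}\bigr)\in R.\qedhere
\]
\end{proof}

\section{Height $3$ TAF via Counting Zeros}

\subsection{Roots and Height}

By Theorem~\ref{integral} we may evaluate the polynomials $v_n$ at any monic quartic over $\Fbar$.

\begin{prop}\label{bound}
Let $f\in\Fbar[x]$ be a monic quartic with exactly $\nu\ge2$ distinct roots. If $v_1(f)=\dots=v_h(f)=0$, then $h+2\le\nu$.
\end{prop}

\begin{proof}
Write $f=\prod_{i=1}^\nu(x-e_i)^{\mu_i}$. Then $\sum\mu_i=4$ and all $\mu_i\le3$. Let $R=W(\Fbar)$, a domain of characteristic zero with $R/p=\Fbar$. Choose lifts $\tilde e_i\in R$ of the roots, and form the $Q_n$ for the quartic $\prod(x-\tilde e_i)^{\mu_i}$. By Lemma~\ref{primitive}, $Q_0,\dots,Q_h$ lie in $R[x]$. Put
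\[
P_n=(Q_n\bmod p)^{p^{h-n}}\in\Fbar[x]\qquad(0\le n\le h),
\]
and let $V$ be the $\Fbar$-span of $1,P_0,\dots,P_h$. The degrees $(4p^h-p^{h-n})/3$ of the $P_n$ are positive and distinct. Hence $\dim V=h+2$, and every nonzero element of $V$ has degree less than $4p^h/3$.

By its definition as an integral, $Q_n-Q_n(\tilde e_i)$ is divisible by $(x-\tilde e_i)^m$, where
\[
m=\mu_i\,\frac{p^n-1}{3}+1\ \ge\ \frac{\mu_i\,p^n}{3}.
\]
The divisor is monic, so the divisibility holds in $R[x]$ and persists modulo $p$. Raising to the power $p^{h-n}$, we find that $P_n-P_n(e_i)$ vanishes at $e_i$ to order at least $\mu_ip^h/3$. By linearity, so does $P-P(e_i)$ for every $P\in V$.

If $P\in V$ vanishes at all the $e_i$, it therefore has at least $\sum_i\mu_ip^h/3=4p^h/3$ zeros counted with multiplicity, and so $P=0$. Thus evaluation at the roots embeds $V$ in $\Fbar^{\,\nu}$, and $h+2\le\nu$.
\end{proof}

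\subsection{$p$-local TAF}

The following corollary completes the proof of Theorem~\ref{main}.

\begin{cor}\label{exact}
Let $M$ be $\Zp[G_2,G_4,G_3^2]$ or $\Zp[G_2,G_3,G_4]$. Then $\varphi^P$ makes $M[\Delta_C^{-1}]$ Landweber exact of height three.
\end{cor}

\begin{proof}
The ring $M/p$ is a graded polynomial ring in three variables. Each of its $\Fbar$-points comes from a quartic with $G_1=0$, and the only such quartic with a single root is $x^4$, which gives the origin. So Proposition~\ref{bound}, for $h=2$ and $h=3$, says:
\begin{itemize}
\item[$(*)$] At a common zero of $v_1$ and $v_2$ other than the origin, neither $\Delta_C$ nor $v_3$ vanishes.
\end{itemize}
On the other hand, any two homogeneous elements of positive degree in $M/p$ have a common zero other than the origin. Indeed, substituting $G_i=t_i^{\,i}$ turns them into ordinary forms in $t_2,t_3,t_4$, and two curves in $\mathbb P^2$ meet.

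It follows that no homogeneous $g\in M/p$ of positive degree divides both $v_1$ and $v_2$, as a nontrivial common zero of $g$ and $v_3$ would contradict $(*)$. Factors of nonzero homogeneous elements are homogeneous, so $v_1$ and $v_2$ are nonzero and coprime in the factorial ring $M/p$. Thus $v_n$ acts injectively on $M/(v_0,\dots,v_{n-1})$ for $n\le2$, and this remains true after localization.

By $(*)$, the only common zero of $v_1,v_2,v_3$ is the origin, where $\Delta_C$ vanishes. By the Nullstellensatz, $M[\Delta_C^{-1}]/(p,v_1,v_2,v_3)=0$. So $v_3$ is a unit of $M[\Delta_C^{-1}]/(p,v_1,v_2)$, and Landweber's conditions hold for $n\ge3$ as well.

Finally, $v_1$ and $v_2$ do have a common zero other than the origin, and $\Delta_C\ne0$ there by $(*)$. Hence $M[\Delta_C^{-1}]/(p,v_1,v_2)\ne0$.
\end{proof}

\subsection{Restriction to Height Two}

We turn to Theorem~\ref{second}. To change coordinates, we need the integrality of the whole group law and not just of its $p$-typical part.

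\begin{lem}\label{whole}
For a monic quartic $f$ over a torsion-free $\Zp$-algebra $R$, the group law with logarithm $\log_f$ is defined over $R$.
\end{lem}

\begin{proof}
By Theorem~\ref{integral}, the $p$-typical law $F$ with logarithm $L$ is defined over $R$. The exponents occurring in $\log_f$ have the form $kp^n$ with $k\equiv1\bmod3$ and $p\nmid k$, and the coefficient of $u^{kp^n}$ is $\rho_n(u^{-k})/k$. Let $c_{k,i}\in R$ be the elements given by Lemma~\ref{key} for $z=u^{-k}$. Then
\[
\log_f(u)=\sum_{k,i}\frac1kL\bigl(c_{k,i}u^{kp^i}\bigr)=L(\theta(u)),
\]
where $\theta$ is the $u$-adically convergent $F$-sum of the series $[1/k]_F(c_{k,i}u^{kp^i})$. As each $k$ is a unit of $R$, we have $\theta\in u+u^2R[\![u]\!]$. The law in question is $\theta^{-1}F(\theta(u_1),\theta(u_2))$.
\end{proof}

\begin{lem}\label{G3}
The algebra $\Zp[G_2,G_3^{\pm1},G_4]$ is Landweber exact of height three.
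\end{lem}

\begin{proof}
The proof of Corollary~\ref{exact} applies once we know $(*)$ with $G_3$ in place of $\Delta_C$. Suppose that $v_1=v_2=G_3=0$ at a quartic $f\neq x^4$ with $G_1=0$. Then $f$ is even, and by $(*)$ it has four distinct roots $\pm e_1,\pm e_2$. In the proof of Proposition~\ref{bound}, take $h=2$ and lifts $\pm\tilde e_1,\pm\tilde e_2$. Then $P_0,P_1,P_2$ are odd polynomials. Some nontrivial linear combination of them vanishes at $e_1$ and $e_2$, and hence at all four roots. This contradicts the injectivity of evaluation on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
For i) we use the substitution of \cite{vBT}. Let $f$ be the quartic \eqref{degenerate} over $R=\Zp[\kappa,\lambda]$, and put
\[
X=x-\kappa/4,\qquad b=(\kappa^2-\lambda)/4,\qquad t=X/y\in u+u^2R[\![u]\!].
\]
Then $y^3=X^2(X^2+\kappa X+b)$, so $t^{-3}=X+\kappa+b/X$. It follows that
\[
t^6\Bigl(X-\frac bX\Bigr)^2=1-2\kappa t^3+\lambda t^6
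\qquad\text{and}\qquad
-3\,\frac{dt}{t^4}=\Bigl(X-\frac bX\Bigr)\frac{dx}{X}.
\]
The series $t^3(X-b/X)$ has constant term $1$, and therefore
\[
(1-2\kappa t^3+\lambda t^6)^{-1/2}dt=-\frac{t\,dx}{3X}=\omega .
\]
Thus $\log_{\varphi^L}(t(u))=\log_f(u)$. By Lemma~\ref{whole} both laws are defined over $R$, and $t(u)$ is a strict isomorphism between them. The $v_n$ have degree divisible by $12$, so they lie in $\Zp[\kappa^2,\lambda]$. This proves i).

In particular, the two genera define the same ideals $(p,v_1,\dots,v_n)$ of $R$. From now on $v_n$ refers to $\varphi^L$. Being homogeneous of positive degree, $v_1$ has a zero $(\kappa,\lambda)\neq(0,0)$ over $\Fbar$. Consider any such zero. The roots of \eqref{degenerate} are $\kappa/4$ and $-\kappa/4\pm\sqrt\lambda/2$, and they are not all equal. By Proposition~\ref{bound} these three values are distinct, so that $\lambda\Delta_6\ne0$, and moreover $v_2\ne0$. Also $\kappa\ne0$, because
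\[
v_1\big|_{\kappa=0}=(-4)^{-j}\binom{2j}{j}\lambda^j,\qquad j=\frac{p-1}6,
\]
has a unit coefficient. The last formula shows as well that $v_1$ is nonzero modulo $p$.

Now let $A$ be $\Zp[\kappa^2,\lambda][\Delta_6^{-1}]$ or $\Zp[\kappa^{\pm1},\lambda^{\pm1}]$. We have shown that $v_1$ is a nonzero element of the domain $A/p$, that $A/(p,v_1)\ne0$, and, by the Nullstellensatz, that $A/(p,v_1,v_2)=0$. So $A$ is Landweber exact of height two. This proves ii). Together with Lemma~\ref{G3} and $r(G_3)=\kappa\lambda/8$, it proves iii).
\end{proof}

\appendix
\section{Level Structure}

For Shiga's family $y^3=x(x-\xi_0)(x-\xi_1)(x-\xi_2)$, the appendix of \cite{vBT} introduces the genus $\varphi^S$ with $\log'_{\varphi^S}(u)=\prod_i(1-\xi_iu^3)^{-1/3}$ and checks Landweber exactness at $p=7$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in the $\xi_i$, and let $\Delta_C$ be the discriminant of this quartic.

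\begin{cor*}
For every prime $p\equiv1\bmod3$ we have $\varphi^S(BP_*)\subset\Zp[\sigma_1,\sigma_2,\sigma_3]$, and $\Zp[\sigma_1,\sigma_2,\sigma_3][\Delta_C^{-1}]$ is Landweber exact of height three.
\end{cor*}

\begin{proof}
The logarithm of $\varphi^S$ is $\log_f$ for $f=x^4-\sigma_1x^3+\sigma_2x^2-\sigma_3x$, so the inclusion follows from Theorem~\ref{integral}. The only quartic of this shape with a single root is $x^4$. Hence $(*)$ holds for $M=\Zp[\sigma_1,\sigma_2,\sigma_3]$, and the proof of Corollary~\ref{exact} applies with the substitution $\sigma_i=t_i^{\,i}$.
\end{proof}

\end{document}
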